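# Singular discrete-to-continuum limits of stochastic Allen–Cahn equations with obstacles on random geometric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Allen–Cahn equation with double-obstacle potential, driven by space-time white noise, on a random geometric graph with $n$ vertices in the two-dimensional torus. Its linear part is the ordinary graph Laplacian and its nonlinearity is a reflection at two walls. For suitable spatially constant parameters, solutions started near equilibrium converge to solutions of a singular SPDE which is selected by the mean degree $D$. If $D$ exceeds every power of $\log n$ and is at most $n^{1/2-\epsilon}$, the limit is the dynamical $\Phi^4_2$ model. If $D\sim\lambda\log n$, for any $\lambda$ above the connectivity threshold $1$, the limit is the dynamical sinh-Gordon model with an explicit charge $\gamma(\lambda)$. The Gibbs measures converge as well.

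*Keywords:* discrete-to-continuum convergence, stochastic reflection problems, singular SPDEs, random geometric graphs.

## 1. Introduction

### 1.1. Background and motivation

We determine large-data limits of the stochastic Allen–Cahn equation with double-obstacle potential on two-dimensional random geometric graphs. Allen–Cahn flows on graphs are used to classify data. The double-obstacle potential confines the solution to an interval whose endpoints are the two labels, and for this potential the MBO scheme is a time discretization of the flow [5, 6]. Adding white noise gives a Langevin sampler, as needed when the uncertainty of the labels is to be quantified [1]. One then wants to know what the model describes when the number of data points grows.

Van Gennip, Latz and Willems [14] developed a general framework for such limits. On random point clouds in an $m$-dimensional manifold, their results require a globally Lipschitz drift and a power $s>m/2$ of the graph Laplacian. Their result for the Allen–Cahn equation concerns a uniform grid on the circle. The ordinary graph Laplacian is thus excluded as soon as $m\ge2$. They propose reflection problems with white noise as a further direction. In one space dimension these are well posed [22] and arise as scaling limits [12, 18].

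In two dimensions the solution of the linear equation is only a distribution, so a pointwise constraint has no meaning in the limit. We show that the walls turn into a renormalized nonlinearity, and that the graph decides which one.

### 1.2. Main results

Let $\mathcal M_n$ consist of $n$ independent uniform points in $\mathbb T^2=\mathbb R^2/\mathbb Z^2$. Join two points, $x\sim y$, if $0<|x-y|\le h$, where $h=h_n$. Set
$$D=\pi nh^2,\qquad Lu(x)=\frac{8}{Dh^2}\sum_{y\sim x}\big(u(x)-u(y)\big).$$
This is the normalization of [14]. Let $W$ be a cylindrical Wiener process on $L^2(\mathbb T^2)$ and $W_n$ its projection onto the graph. We consider
$$du_n\in\big(-Lu_n+c_nu_n-\partial I_{[-a_n,a_n]}(u_n)\big)\,dt+\sqrt2\,dW_n, \tag{1.1}$$
where $I$ denotes the convex indicator function. The limiting equations have the form
$$du=\big(\Delta u+\kappa u-g\,\mathcal N(u)\big)\,dt+\sqrt2\,dW. \tag{1.2}$$
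For $\lambda>1$, define $y_*\in(0,1)$ and $\gamma=\gamma(\lambda)>0$ by
$$\lambda(1-y_*)+2y_*^2\log(1/y_*)=1,\qquad \gamma^2=16\pi y_*^2\log(1/y_*). \tag{1.3}$$

| Mean degree | $\mathcal N(u)$ | Wall height $a_n$ | Concavity $c_n$ |
|---|---|---|---|
| $(\log n)^k\ll D\le n^{1/2-\epsilon_0}$ for all $k$ | $:u^3:$ | $\asymp\sqrt{D\log n}$ | $\asymp D/\log n$ |
| $D\sim\lambda\log n$, $\lambda>1$ | $:\sinh(\gamma u):$ | $\asymp\log n$ | $\kappa$ |

*Table 1. The two regimes.*

**Theorem 1.1 (Convergence, summarized).** *Let $g>0$ and $\kappa\in\mathbb R$, and let $D$ be as in a row of Table 1. There are numbers $a_n,c_n$ such that, on point clouds of probability tending to one, the invariant measures of (1.1) converge to the Gibbs measure of (1.2). Solutions of (1.1) whose initial data converge, and have bounded densities with respect to equilibrium, converge in probability to the solution of (1.2) driven by the same noise.*

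The full statement is Theorem 3.3.

### 1.3. Contributions

The first row of Table 1 derives the dynamical $\Phi^4_2$ model from a reflection. The closest earlier results are the convergence of the Ising–Kac model on the square lattice [21] and weak universality for polynomial potentials [16]. Both use translation invariance and a drift which is a function. Without translation invariance, there are results on periodic homogenization [9], on rough metric measure spaces [8], and on a function-valued Ising–Kac limit on the Sierpiński gasket [7]. Here the medium is random and the drift is a boundary local time. Nevertheless, two constants suffice for the renormalization.

The second row gives a microscopic derivation of the dynamical sinh-Gordon model, whose solution theory is developed in [17]. The walls are touched mainly at rare vertices of degree about $y_*D$, and these vertices determine the charge. Free fields between walls go back to [4], and subcritical chaos is known to describe their high points on the lattice [2]. The role of the degree in the Green function of a geometric graph was observed in [27].

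Our main tool is Lemma 4.2, which replaces the reflection by an explicit smooth function of a local average. It is a Boltzmann–Gibbs principle, proved by the time reversal of Lyons and Zheng [20]. We combine it with the decomposition of Da Prato and Debussche [10] and a stationary energy estimate in the spirit of [15]. The graph estimates use the comparison of Dirichlet forms from [13], cell counting as in [23], and Widman's hole-filling argument.

### 1.4. Outline

Section 2 collects notation and background. Section 3 states the convergence theorem and deduces it from intermediate results. Section 4 treats the reflection, and Sections 5 and 6 treat the two regimes. Section 7 lists open questions. The graph estimates are proved in Appendix A.

## 2. Preliminaries

### 2.1. Notation

Implicit constants do not depend on $n$, and we often drop the index $n$. The symbol $\mathfrak L$ stands for a quantity bounded by a power of $\log n$. The symbol $\mathfrak o$ stands for a quantity which is $O((\log n)^{-k})$ for every $k$. An event has *overwhelming* probability if it fails with probability $O(n^{-k})$ for every $k$. Outside Appendix A, the point cloud is fixed in all expectations. The centered Gaussian density of variance $V$ is $\varphi_V$.

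Let $\mu_n$ be the empirical measure of $\mathcal M_n$ and $\langle\cdot,\cdot\rangle$ the inner product of $L^2(\mu_n)$. Put $A=1+L$ and
$$\mathcal E(u)=\langle u,Lu\rangle=\frac4{\pi h^4}\iint_{|x-y|\le h}(u(x)-u(y))^2\,d\mu_n\,d\mu_n,$$
$$\|u\|_A^2=\langle u,Au\rangle,\qquad\|\psi\|_*^2=\langle\psi,A^{-1}\psi\rangle .$$

Almost surely there are maps $T_n:\mathbb T^2\to\mathcal M_n$ which push Lebesgue measure to $\mu_n$ and move points by at most $\varepsilon_n\lesssim(\log n)^{3/4}n^{-1/2}$; see [14, Section 3.1]. As in [14], we lift by $\Lambda u=u\circ T_n$, project by $\Pi=\Lambda^*$, and set $W_n=\Pi W$. The coordinates of $W_n$ are independent Brownian motions of variance $nt$.

The diagonal of $A$ is $d_x=1+8\deg(x)/(Dh^2)$. The *local mean*
$$\mathsf mu=u-Au/d$$
at $x$ is a combination of the values at the neighbors of $x$, with nonnegative weights of sum less than one.

Let $\mathbf P_n$ be the Gaussian measure with density proportional to $e^{-\|u\|_A^2/2}$. Under it, $\langle u,\psi\rangle$ has variance $\|\psi\|_*^2$. Let $G_n$ and $C_n$ be the covariances of $u$ and $\mathsf mu$. Since $u(x)-\mathsf mu(x)$ is independent of the other coordinates,
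$$G_n(x,x)=n/d_x+C_n(x,x). \tag{2.1}$$
We will always have $\deg\asymp D$. Then $d\asymp h^{-2}$ and $\|A\|\lesssim h^{-2}$, so
$$\|u-\mathsf mu\|_2\lesssim h\|u\|_A,\qquad\|\mathsf mu\|_A\lesssim\|u\|_A. \tag{2.2}$$

### 2.2. The limiting equations

Let $\mathbf P$ be the law of the Gaussian free field with covariance $G=(1-\Delta)^{-1}$. Write $u_\delta=p_\delta*u$, where $p_\delta$ is the heat kernel, and let $s_\delta$ be the variance of $u_\delta(0)$. In the cubic and sinh cases, respectively, set
$$\mathcal N_\delta(u)=u_\delta^3-3s_\delta u_\delta,\qquad\mathcal N_\delta(u)=e^{-\gamma^2s_\delta/2}\sinh(\gamma u_\delta).$$
Put $\mathcal F_\delta(u)=g\mathcal N_\delta(u)-(\kappa+1)u$. The weak form of (1.2) is
$$u(t)=u(0)+\int_0^t(\Delta-1)u\,ds-\lim_{\delta\to0}\int_0^t\mathcal F_\delta(u)\,ds+\sqrt2\,W(t), \tag{2.3}$$
tested against smooth functions, with the limit taken in probability. The Gibbs measure is $\nu\propto e^{-\mathcal U}\mathbf P$, where
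$$\mathcal U=\frac g4\int{:}u^4{:}-\frac{\kappa+1}2\int{:}u^2{:}\qquad\text{or}\qquad\mathcal U=\frac g\gamma\int{:}\cosh(\gamma u){:}-\frac{\kappa+1}2\int{:}u^2{:}\,.$$
In the cubic case the Da Prato–Debussche solution [10] is global and Markov, and $\nu$ is its unique invariant measure [24, 26].

**Lemma 2.1 (Uniqueness).**

(a) *In the cubic case, let $X$ be a stationary solution of $dX=(\Delta-1)X\,dt+\sqrt2\,dW$. Suppose that $u=X+v$ satisfies (2.3), with $v(0)\in H^1$ and $v\in L^\infty_tL^2\cap L^2_tH^1$. Then $u$ is the Da Prato–Debussche solution.*

(b) *In the sinh case, let $\gamma^2<4\pi$ and suppose that $d\nu/d\mathbf P\in L^p$ for all $p<\infty$. Two solutions of (2.3) with the same $u(0)$ and $W$ coincide if both have law $\nu$ at every time.*

*Proof.* (a) For such $v$, the Wick cube is $\sum_j\binom3j{:}X^j{:}\,v^{3-j}$. By parabolic regularity, the Da Prato–Debussche solution is $X+v'$ with $v'$ in the same class. Interpolation gives $v,v'\in L^4_tH^{1/2}$. Hence $Z={:}X^2{:}+X(v+v')$ belongs to $L^4_tH^{-1/4}$.

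Test the equation for $w=v-v'$ with $w$. The cubic term has the good sign, and
$$\Big|\int Zw^2\Big|\lesssim\|Z\|_{H^{-1/4}}\|w\|_{H^{5/8}}^2\le\epsilon\|w\|_{H^1}^2+C_\epsilon\|Z\|_{H^{-1/4}}^{8/3}\|w\|_2^2 .$$
Gronwall's lemma gives $w=0$.

(b) Since $\int Ge^{\gamma^2G}<\infty$, the family $\mathcal N_\delta$ converges in $L^2(\mathbf P;H^{-1})$. This remains true for a slightly larger charge. By hypercontractivity it converges in $L^q(\mathbf P;H^{-1})$ for some $q>2$, hence in $L^2(\nu;H^{-1})$.

The difference $w=u-u'$ of two solutions therefore lies in $C_tL^2\cap L^2_tH^1$. Let $\delta\to0$ in $\int(\mathcal N_\delta(u)-\mathcal N_\delta(u'))w_\delta\ge0$. This gives $\frac d{dt}\|w\|_2^2\le2\kappa\|w\|_2^2$, so $w=0$. ∎

### 2.3. Correlation and concentration inequalities

We use the following classical facts.

**(T1)** Consider a measure on $[-a,a]^n$ with density proportional to $\exp(\sum J_{xy}u_xu_y+t\sum u_x)$, where $t\ge0$ and $J_{xy}\ge0$ for $x\ne y$. Increasing functions are positively correlated (FKG). Monomials have nonnegative expectation (Griffiths). The mean of $\sum u_x$ is concave in $t\ge0$ (GHS; see [11]).

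**(T2)** Condition a Gaussian measure on a convex set. A linear functional $\ell$ of original variance $S$ then satisfies $\mathbb Ee^{t(\ell-\mathbb E\ell)}\le e^{St^2/2}$ [3].

**(T3)** A centered Gaussian vector satisfies $\mathbb P(\max_x|u_x|\le a)\ge\prod_x\mathbb P(|u_x|\le a)$ (Šidák).

**(T4)** Let $\mathcal A,\mathcal B$ be events in a product probability space. Suppose that for each $b\in\mathcal B$ there is a Euclidean unit vector $e\ge0$ with $\sum_{i:a_i\ne b_i}e_i\ge t$ for all $a\in\mathcal A$. Then $\mathbb P(\mathcal A)\mathbb P(\mathcal B)\le e^{-t^2/4}$ [25].

## 3. Graph-based stochastic Allen–Cahn equations with obstacles

### 3.1. The equation and its parameters

Equation (1.1) means
$$du=(-Lu+c_nu)\,dt+d\eta+\sqrt2\,dW_n,\qquad|u|\le a_n,$$
where $\eta_x$ increases only when $u(x)=-a_n$ and decreases only when $u(x)=a_n$. This normally reflected diffusion in a cube has a unique strong solution. It is reversible for
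$$\nu_n(du)\propto\exp\big(-\tfrac12\mathcal E(u)+\tfrac{c_n}2\|u\|_2^2\big)\mathbf 1_{\{\|u\|_\infty\le a_n\}}\,du .$$
Fix $g>0$ and $\kappa\in\mathbb R$.

**Setting 3.1 (Large degree).** Suppose that $D/(\log n)^k\to\infty$ for every $k$, and that $D\le n^{1/2-\epsilon_0}$ for some $\epsilon_0>0$. Put $\bar V=D/(8\pi)$. Let $a_n$ be the largest solution of
$$-n\varphi_{\bar V}'''(a)=3g,$$
and put $\bar\gamma=a_n/\bar V$. Let $c_n\sim6g\bar\gamma^{-2}$ be the deterministic number defined by (5.2) below. The nonlinearity $\mathcal N$ is the cubic one.

**Setting 3.2 (Connectivity scale).** Suppose that $D/\log n\to\lambda\in(1,\infty)$. Put $c_n=\kappa$, and let $a_n$ be the positive solution of
$$\sum_{x\in\mathcal M_n}\varphi_{G_n(x,x)}(a)=g/2 .$$
The nonlinearity $\mathcal N$ is the sinh one, with $\gamma$ given by (1.3).

The left side of the first equation in (1.3) has derivative at most $4e^{-3/2}-\lambda<0$ in $y_*$. It decreases from $\lambda$ to $0$ on $(0,1)$, so $y_*$ is well defined. If $\lambda<2$, its value at $\lambda/2$ is at most $\frac12+\frac1e<1$. Hence $y_*<\lambda/2$ for all $\lambda>1$. With $\mathcal H(y)=1-y+y\log y$, it follows that
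$$\theta:=1-\lambda\mathcal H(y_*)=y_*(2y_*+\lambda)\log(1/y_*)\quad\text{satisfies}\quad\frac{\gamma^2}{4\pi}<\theta<1. \tag{3.1}$$

### 3.2. Convergence of the reflected equations

**Theorem 3.3.** *In either setting there are sets $\mathcal G_n$ of point clouds, with probability tending to one, such that the following holds along every sequence $\mathcal M_n\in\mathcal G_n$.*

(a) *The law of $\Lambda u$ under $\nu_n$ converges weakly on $H^{-2}(\mathbb T^2)$ to $\nu$.*

(b) *Let $u_n$ solve (1.1). Suppose that $u_n(0)$ is independent of $W$ and has law at most $K\nu_n$ for a fixed $K$, and that $\Lambda u_n(0)\to u(0)$ in probability in $H^{-2}$. Then, for every $T<\infty$,*
$$\Lambda u_n\to u\quad\text{in probability in }C([0,T];H^{-2}(\mathbb T^2)),$$
*where $u$ solves (1.2) with initial datum $u(0)$ and noise $W$. In particular, the stationary solutions converge in law.*

*In Setting 3.1, almost surely $\mathcal M_n\in\mathcal G_n$ for all large $n$.*

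### 3.3. Intermediate results

We call $(k_n)$ a *consistent approximation* of $\phi\in C^\infty(\mathbb T^2)$ if
$$\|\Lambda k_n-\phi\|_\infty+\|Ak_n-\Pi(1-\Delta)\phi\|_*\to0. \tag{3.2}$$
If every $\phi$ has one, then the law of $\Lambda u$ under $\mathbf P_n$ converges to $\mathbf P$.

Let $J=\mathbf 1_{B(0,h)}/(\pi h^2)$, and put
$$L_hf=8h^{-2}(f-J*f),\qquad\|f\|_h^2=\int f\,(1+L_h)f,\qquad C^h=(1+L_h)^{-1}(J*J),\qquad S_n=C^h(0).$$
Choose $I$ with $2^{-I}\in[h,2h)$. For $i\le I$, let $\mathsf E_i$ denote averaging over dyadic squares of side $2^{-i}$. Let $\mathsf E_{I+1}$ be the identity.

**Lemma 3.4.** *In Setting 3.1 the following hold almost surely for large $n$.*

(a) *We have $\|u\|_A=(1+\mathfrak o)\|\Lambda u\|_h$, and $\Pi\phi$ is a consistent approximation of $\phi$.*

(b) *Uniformly, $C_n(T_nx,T_ny)=C^h(x-y)+\mathfrak o$. Moreover $S_n\lesssim\log n$, and $C^h\to G$ in $L^q$ for every $q<\infty$. For smooth $\chi$,*
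$$\mathrm{Cov}_{\mathbf P_n}\Big(\mathsf mu(x),\int\chi\Lambda u\Big)-G*\chi(x)\to0\quad\text{uniformly in }x. \tag{3.3}$$

(c) *All degrees lie within $\sqrt D\log n$ of $D$. Given deterministic functions $f_n:\mathbb N_0\to[-1,1]$ with mean zero under the Poisson law of mean $D$, we have $\|\mathsf E_i\Lambda f_n(\deg)\|_\infty\lesssim2^ih\log n$ for $i\le I+1$.*

In Setting 3.2, put
$$w_x=\varphi_{G_n(x,x)}(a_n),\qquad\gamma_x=a_n/G_n(x,x),$$
$$\mathcal R=\{x:|\deg(x)/D-y_*|\le\epsilon\},\qquad\varsigma=\sum_{x\in\mathcal R}w_x\delta_x .$$
By (3.1) we can fix $s\in(\gamma^2/2\pi,\,2\theta)$.

**Lemma 3.5.** *In Setting 3.2 the following hold on events of probability tending to one, for every small $\epsilon>0$ and all large $n$.*

(a) *We have $\deg\asymp D$, and $\phi|_{\mathcal M_n}$ is a consistent approximation of $\phi$.*

(b) *Uniformly, $C_n(x,x)=(1+o(1))\log n/(4\pi)$ and*
$$0\le C_n(x,y)\le\Big(\frac1{2\pi}+\epsilon\Big)\log\frac1{|x-y|\vee h}+C_\epsilon. \tag{3.4}$$
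*Away from the diagonal, $C_n(x,y)-G(x-y)\to0$ uniformly. Moreover (3.3) holds, and $\max_x\|G_n(x,\cdot)\|_2\lesssim1$.*

(c) *We have $a_n\asymp\log n$, and $|\gamma_x-\gamma|\lesssim\epsilon$ on $\mathcal R$. Further, $\sum_{x\notin\mathcal R}w_x\le n^{-c(\epsilon)}$ with $c(\epsilon)>0$. Finally, $\varsigma\to\frac g2\,dx$ weakly, and $\varsigma(B(x,\rho))\lesssim\rho^s$ for all $x$ and all $\rho\ge h$.*

The sets $\mathcal G_n$ of Theorem 3.3 are those provided by these lemmas.

### 3.4. Proof of convergence

*Proof of Theorem 3.3.* First let $u_n$ be stationary. By Propositions 5.5 and 6.3, the hypotheses of Proposition 4.3 hold. Thus $(\Lambda u_n,W)$ is tight. In every limit, $u$ is stationary and satisfies (2.3), and the increments of $W$ are independent of the past.

In Setting 3.1, Proposition 5.5 and Lemma 2.1(a) identify $u$ as the Da Prato–Debussche solution. Its marginal is invariant, and so it is $\nu$.

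In Setting 3.2, the marginal is $\nu$ by Proposition 6.3. Apply Lemma 2.1(b) to two limits which are conditionally independent given $(u(0),W)$. They coincide.

In both settings we obtain (a), and $u=\mathcal S(u(0),W)$ for a measurable solution map $\mathcal S$ which does not depend on the subsequence.

Under the hypotheses of (b), the law of $(\Lambda u_n,W)$ is at most $K$ times the stationary one. Hence it is tight, and every limit is carried by the graph of $\mathcal S$. Therefore $(\Lambda u_n,u(0),W)$ converges in law to $(\mathcal S(u(0),W),u(0),W)$. The last two components do not depend on $n$, so the convergence holds in probability. ∎

### 3.5. Discussion of the assumptions

The function $u_n/a_n$ solves the usual double-obstacle equation on $[-1,1]$ with noise of strength $\sqrt2/a_n$. Choosing $a_n$ and $c_n$ thus amounts to choosing the temperature and the interface parameter.

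The condition $\lambda>1$ is the threshold for connectivity [23]. As $\lambda$ runs through $(1,\infty)$, the value $y_*$ runs through $(0,1)$. The charge tends to zero at both ends and has its maximum $\gamma^2=8\pi/e$ at $\lambda=1+e^{-1/2}$.

The bound $D\le n^{1/2-\epsilon_0}$ has two sources. Up to logarithms, the fraction of vertices near a wall is $D^2/n$, and the degree fluctuations create a random mass of size $D/\sqrt n$. We do not prove that the exponent $1/2$ is optimal.

## 4. Replacing the reflection

From now on $u$ is the stationary solution of (1.1), extended to all real times, and $m=\mathsf mu$. Put
$$b=c_n+1,\qquad\sigma_x=1-b/d_x,\qquad V_x=n/(\sigma_xd_x).$$
In both settings $\|1-\sigma\|_\infty\le n^{-c}$. The drift satisfies
$$-Lu+c_nu=-\sigma Au+bm .$$
Under $\nu_n$, the conditional density $p_x$ of $u(x)$, given the other coordinates, is that of a Gaussian with mean $m_x/\sigma_x$ and variance $V_x$, conditioned on $[-a,a]$. Define
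$$q_V(t)=\int_{-a}^a\varphi_V(z-t)\,dz,\qquad\Theta_V(t)=-n(\log q_V)'(t)=n\,\frac{\varphi_V(a-t)-\varphi_V(a+t)}{q_V(t)} .$$
The function $\Theta_V$ is odd. It is increasing, since $q_V$ is log-concave. On the cube we have $q_{V_x}(m_x/\sigma_x)\ge1/3$ for large $n$. Set
$$\Theta_x=\Theta_{V_x}(m_x/\sigma_x)=n\big(p_x(a)-p_x(-a)\big),\qquad R(t)=\eta(t)+\int_0^t\Theta\,ds .$$
The equation becomes
$$du=-\sigma\big(Au+F(m)\big)dt+\sqrt2\,dW_n+dR,\qquad F_x(t)=\frac{\Theta_{V_x}(t/\sigma_x)-bt}{\sigma_x}. \tag{4.1}$$

To estimate $R$, define a smooth function $\omega_x$ on the cube by
$$\omega_x\,p_x(z)=p_x(-a)+\big(p_x(a)-p_x(-a)\big)\int_{-a}^zp_x,\qquad z=u(x).$$

**Lemma 4.1.** *We have $\omega_x=1$ where $u(x)=\pm a$, and $n\,\partial_z(\omega_xp_x)/p_x=\Theta_x$. Moreover $0\le\omega_x\le1$ and*
$$\mathbb E\,\omega_x^2\le6a\,\mathbb E\big[\varphi_{V_x}(a-m_x/\sigma_x)+\varphi_{V_x}(a+m_x/\sigma_x)\big]. \tag{4.2}$$

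*Proof.* The identities are immediate. View $p_x$ as a function of its own distribution function. Its derivative is $(\log p_x)'$, which decreases, so this function is concave. The function $\omega_xp_x$ is its chord, whence $0\le\omega_x\le1$. Finally, $\int\omega_x^2p_x\le\int\omega_xp_x\le2a\max_\pm p_x(\pm a)$. ∎

**Lemma 4.2 (Replacement).** *Let $k(s)$ be a deterministic function on the graph, continuously differentiable in $s$. For $p\ge2$,*
$$\Big\|\int_0^T\langle k,dR\rangle\Big\|_{L^p}\lesssim\sqrt p\,\Big\|\int_0^T\|k\,\omega(u)\|_2^2\,ds\Big\|_{L^{p/2}}^{1/2}.$$

*Proof.* Consider the Stratonovich integral $\mathcal I=\int_0^T\langle k\,\omega(u),\circ\,du\rangle$. The drift of $u(x)$ is $n\,\partial_zp_x/p_x$, and the Itô correction is $n\,\partial_z\omega_x$. Also $\omega_x\,d\eta_x=d\eta_x$. By Lemma 4.1,
$$\mathcal I=M+\int_0^T\langle k,dR\rangle,\qquad M=\sqrt2\int_0^T\langle k\,\omega(u),dW_n\rangle .$$

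Apply the same identity to $u(T-\cdot)$, which has the same law as $u$, and to $k(T-\cdot)$. The Stratonovich integral changes sign, being a limit of symmetric Riemann sums. The integral against $dR$ is unchanged, since the local times in $\eta$ are limits of normalized occupation times near the walls.

Adding the two identities gives $2\int\langle k,dR\rangle=-M-\widehat M$, where $\widehat M$ is the corresponding martingale for the reversed process. Apply the Burkholder–Davis–Gundy inequality to both martingales. ∎

We can now state a convergence criterion. Let $(k_n)$ denote the consistent approximations of Lemma 3.4 or 3.5.

- **(H1)** $\mathbb E\|\omega\|_2^2\to0$.
- **(H2)** $\mathbb E\langle u,\psi\rangle^2\lesssim\|\psi\|_*^2$ for every $\psi$.
- **(H3)** For every smooth $\phi$,
$$\lim_{\delta\to0}\limsup_{n\to\infty}\mathbb E\Big|\langle F(m),k_n\rangle-\int\phi\,\mathcal F_\delta(\Lambda u)\Big|=0 .$$

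Condition (H2) implies
$$\mathbb E\langle u-m,k_n\rangle^2\lesssim\|k_n/d\|_A^2\lesssim h^2. \tag{4.3}$$

**Proposition 4.3.** *Under (H1)–(H3), the pair $(\Lambda u_n,W)$ is tight in $C([0,T];H^{-2})^2$. In every limit, $u$ is stationary and satisfies (2.3), and the increments of $W$ are independent of the past of $(u,W)$.*

*Proof.* By time reversal as above, $\langle u(t)-u(s),\psi\rangle$ is half the difference of a forward and a backward Brownian increment. Its $L^4$ norm is therefore $\lesssim|t-s|^{1/2}\|\psi\|_2$. Sum over Fourier modes in $H^{-3/2}$ and use (H2) at time zero. Kolmogorov's criterion gives tightness.

Testing (4.1) with $k_n/\sigma$ gives
$$d\langle u,k_n/\sigma\rangle=-\langle u,Ak_n\rangle\,dt-\langle F(m),k_n\rangle\,dt+\langle\sqrt2\,dW_n+dR,\;k_n/\sigma\rangle .$$
The term with $R$ vanishes by Lemma 4.2 and (H1). By (H2) and (3.2), we may replace $k_n/\sigma$ by $\Pi\phi$ and $Ak_n$ by $\Pi(1-\Delta)\phi$. The map $u\mapsto\int\phi\,\mathcal F_\delta(u)$ is continuous on $H^{-2}$. Thus (H3) yields (2.3) on letting $n\to\infty$ and then $\delta\to0$. Stationarity and independence pass to the limit. ∎

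## 5. Large degree and the dynamical $\Phi^4_2$ model

We work in Setting 3.1 and identify functions on the graph with their lifts. The definition of $a$ gives $a^2\sim2\bar V\log(n/D^2)$. Hence
$$\bar\gamma^{2}\asymp\frac{\log n}D,\qquad\bar\gamma a\asymp\log n,\qquad h^2D\lesssim n^{-2\epsilon_0}.$$

### 5.1. The effective drift

**Lemma 5.1.** *Let $V=(1+\mathfrak o)\bar V$ and $\bar\gamma|t|\le(\log n)^{1/4}$. For $j=1,3,5$,*
$$n\varphi_V(a\mp t)=(3g+o(1))\bar\gamma^{-3}e^{\pm\bar\gamma t},\qquad\Theta_V^{(j)}(t)=(6g+o(1))\bar\gamma^{j-3}\cosh(\bar\gamma t). \tag{5.1}$$
*Moreover $\Theta_V'''(0)=6g+\mathfrak o$.*

*Proof.* We have $t^2/V\to0$ and $\varphi_V^{(i)}(a\mp t)=(1+o(1))(-\bar\gamma)^i\varphi_V(a\mp t)$. Replacing $V$ by $\bar V$ changes these quantities by a factor $1+\mathfrak o$. The first formula now follows from the definition of $a$.

It implies that $1-q_V$ and $\bar\gamma^{-1}\varphi_V(a\mp t)$ are $O(n^{-\epsilon_0})$. The derivative $(\log q_V)^{(j+1)}$ equals $q_V^{(j+1)}/q_V$ plus products of at least two factors $q_V^{(i)}/q_V$. For odd $j$, these products are smaller than the first term by a factor $O(n^{-\epsilon_0})$. The remaining claims follow. ∎

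The slope $F_x'(0)$ is a function $\vartheta(\deg x,b)$. We clip its first argument to the interval $D\pm\sqrt D\log n$. For $0\le b\le7g\bar\gamma^{-2}$, formula (5.1) gives $\vartheta=(6g+o(1))\bar\gamma^{-2}-b$. By continuity there is a $b\sim6g\bar\gamma^{-2}$ with
$$\mathbb E\,\vartheta(\mathrm{Poisson}(D),b)=-3gS_n-(\kappa+1). \tag{5.2}$$
We take $c_n=b-1$.

Differentiating $\Theta'_V(0)=2na\varphi_V(a)/(Vq_V(0))$ shows that the derivative of $\vartheta$ in the degree is $O(\bar\gamma^{-2}\log n/D)=O(1)$. Thus
$$\zeta_x:=F_x'(0)+3gS_n+\kappa+1=O(\sqrt D\log n),$$
and Lemma 3.4(c) gives
$$\|\mathsf E_i\zeta\|_\infty\le\mathfrak o\,2^i,\qquad i\le I+1. \tag{5.3}$$
Write $\mathrm{He}_j(\cdot\,;S)$ for the Hermite polynomials with variance $S$. Taylor's formula and Lemma 5.1 give
$$F_x(t)=\zeta_xt+g\,\mathrm{He}_3(t;S_n)-(\kappa+1)t+\mathfrak o\,t^3+r_x(t), \tag{5.4}$$
where
$$0\le r_x(t)/t\le\mathfrak L\,\bar\gamma^2t^4\qquad\text{if }\bar\gamma|t|\lesssim\log\log n. \tag{5.5}$$
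The next lemma shows that this range suffices.

**Lemma 5.2.** *With overwhelming $\nu_n$-probability, $\bar\gamma\|m\|_\infty\lesssim\log\log n$. Consequently $\max_x\mathbb E\,\omega_x^2=\mathfrak o$.*

*Proof.* Let $\nu^+\propto e^{ba\langle u,1\rangle}\mathbf 1_{\{\|u\|_\infty\le a\}}\mathbf P_n$. The density $d\nu^+/d\nu_n$ is increasing on the cube. By (T1), $\nu^+$ dominates $\nu_n$ stochastically.

Put $f=\mathbb E^+u\ge0$. Computing conditional means under $\nu^+$ gives
$$Af(x)=ba-\mathbb E^+\Theta_{n/d_x}(m_x+ba/d_x).$$
The last expectation is nonnegative, by domination and the symmetry of $\nu_n$. Hence $Af\le ba$. By (T2) and Lemma 3.4(b), we have $\|m-\mathsf mf\|_\infty\le\log^2n$ with overwhelming $\nu^+$-probability.

Let $x$ maximize $f$, so that $Af(x)\ge0$. Since $\Theta_{n/d_x}$ is increasing, and is $O(n)$ on the range of its argument,
$$\Theta_{n/d_x}\big(\mathsf mf(x)-\log^2n\big)\le2ba\lesssim\bar\gamma^{-3}\log n .$$
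By (5.1) with $j=1$, this forces $\bar\gamma\,\mathsf mf(x)\lesssim\log\log n$. Also $f(x)-\mathsf mf(x)\le ba/d_x\le\bar\gamma^{-1}$. So $\bar\gamma\|f\|_\infty\lesssim\log\log n$.

Concentration, domination and symmetry give the first claim. Then (4.2) and (5.1) give $\mathbb E\,\omega_x^2\le\mathfrak LD^2/n$. ∎

### 5.2. Decomposition and product estimates

Define stationary processes
$$X(t)=\int_{-\infty}^te^{-(t-s)\sigma A}\sqrt{2\sigma}\,dW_n,$$
$$Y(t)=\int_{-\infty}^te^{-(t-s)\sigma A}\big(dR+\sqrt2(1-\sqrt\sigma)\,dW_n\big),$$
and put $v=u-X-Y$. Then
$$\partial_tv=-\sigma\big(Av+F(m)\big),\qquad m=\xi+z,\quad\xi=\mathsf m(X+Y),\quad z=\mathsf mv. \tag{5.6}$$
In particular, $\|v\|_\infty$ is bounded by a power of $n$.

For $\psi_s=e^{-sA\sigma}\psi$ we have $2\int_0^\infty\langle\sigma,\psi_s^2\rangle\,ds=\|\psi\|_*^2$. So $X(t)$ has law $\mathbf P_n$, and Lemmas 4.2 and 5.2 give
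$$\|\langle\psi,Y\rangle\|_{L^p}\lesssim\sqrt p\,\|\psi\|_*,\qquad\|\langle\psi,Y\rangle\|_{L^2}\le\mathfrak o\,\|\psi\|_* . \tag{5.7}$$
By interpolation, the second bound holds in each fixed $L^p$. With overwhelming probability, $\|\xi\|_\infty\le\log^2n$ and, by (2.1), $\|v\|_\infty\le\mathfrak L\sqrt D$.

Put $Z_j=\mathrm{He}_j(\xi;S_n)$ for $j\le3$. By (5.7) and Lemma 3.4(b), $Z_j$ differs from the $j$-th Wick power of $\mathsf mX$ by $\mathfrak o$ in every $L^p$. That Wick power has covariance $j!\,C_n^j$. Hölder's inequality and hypercontractivity therefore give
$$\big(\mathbb E\|\mathsf E_iZ_j\|_8^8\big)^{1/8}\lesssim2^{i/4}. \tag{5.8}$$
Thus $\mathbb E[Z_j]^8\lesssim1$, where $[Z]=\sum_{i\le I+1}2^{-i/2}\|\mathsf E_iZ\|_8$.

**Lemma 5.3.** *For smooth $\phi$, for $l=1,2,3$, and for functions $f,Z$ on $\mathbb T^2$,*
$$\Big|\int Z\phi f^l\Big|\lesssim[Z]\,\|f\|_4^{l-1/2}\big(\|f\|_4+\|f\|_h\big)^{1/2}, \tag{5.9}$$
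$$\Big|\int\zeta f^2\Big|\le\mathfrak o\,\|f\|_h^2,\qquad\Big|\int\zeta\phi f\Big|\le\mathfrak o\,\|f\|_h. \tag{5.10}$$
*Moreover, $N=\sup_{\|f\|_h\le1}|\int\zeta\xi f|$ satisfies $\mathbb EN^2=\mathfrak o$.*

*Proof.* By Fourier analysis, $\|f-f(\cdot+y)\|_2\lesssim(|y|+h)\|f\|_h$. Hence $\|f-\mathsf E_if\|_2\lesssim2^{-i}\|f\|_h$ for $i\le I$. We use the identity
$$\int Z\psi=\mathsf E_0Z\,\mathsf E_0\psi+\sum_{i=0}^I\int\mathsf E_{i+1}Z\,(\psi-\mathsf E_i\psi). \tag{5.11}$$
Hölder's inequality gives
$$\|f^l-(\mathsf E_if)^l\|_{8/7}\lesssim\|f\|_4^{l-1/2}\|f-\mathsf E_if\|_2^{1/2},$$
which proves (5.9). Similarly, $\|f^2-\mathsf E_i(f^2)\|_1\lesssim2^{-i}\|f\|_h^2$, and $\|\phi f-\mathsf E_i(\phi f)\|_1\lesssim2^{-i}\|f\|_h$. With (5.3) and $I\lesssim\log n$, this proves (5.10).

Now apply (5.11) inside a dyadic square $Q$ of side $2^{-i}$. Summing increments of dyadic averages gives $\|\mathsf E_if\|_\infty\lesssim(1+i)\|f\|_h$. Hence
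$$\Big|\int_Q\zeta f\Big|\le\mathfrak o\,2^{-i}\|f\|_h .$$
By (2.2), the functional $w\mapsto\int_Q\zeta\,\mathsf mw$ has $\|\cdot\|_*$-norm at most $\mathfrak o\,2^{-i}$. Evaluating it at $X+Y$ gives $\mathbb E\|\mathsf E_i(\zeta\xi)\|_2^2\le\mathfrak o\,4^i$. For $i=I+1$ this bound is immediate. One more use of (5.11) bounds $N$. ∎

### 5.3. Energy estimate and convergence

**Proposition 5.4.** *We have*
$$\mathbb E\big[\|v\|_A^2+\|z\|_4^4+\|m\,r(m)\|_1\big]\lesssim1,\qquad\mathbb E\sup_{0\le t\le T}\|v(t)\|_2^2\lesssim_T1 .$$

*Proof.* By (5.6),
$$\tfrac12\tfrac d{dt}\langle v,v/\sigma\rangle+\|v\|_A^2+\langle z,F(m)\rangle=\langle z-v,F(m)\rangle .$$
We estimate the terms on the event that $\bar\gamma\|m\|_\infty\lesssim\log\log n$ and $\|\xi\|_\infty\le\log^2n$. This event has overwhelming probability. Off it, all terms are bounded by a power of $n$.

By (2.2), the right side is at most $\frac14\|v\|_A^2+Ch^2\|F(m)\|_2^2$. Each of $h^2\zeta^2$, $h^2m^2$ and $h^2r(m)/m$ is at most $\mathfrak Lh^2D=\mathfrak o$. Hence (5.4) gives
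$$h^2\|F(m)\|_2^2\le\mathfrak o\,\big(1+\|z\|_4^4+\langle m,r(m)\rangle\big).$$

On the left, (5.4) gives
$$\begin{aligned}\langle z,F(m)\rangle={}&g\|z\|_4^4+\langle z,r(m)\rangle+g\sum_{j=1}^3\binom3j\langle Z_j,z^{4-j}\rangle\\&+\langle\zeta,z^2\rangle+\langle\zeta\xi,z\rangle-(\kappa+1)\langle z,\xi+z\rangle+\langle z,\mathfrak o\,m^3\rangle .\end{aligned}$$
If $|m|\ge2|\xi|$, then $z/m\ge\frac12$. Otherwise $|m|\le2\log^2n$, and so $r(m)=\mathfrak o$. Thus
$$z\,r(m)\ge\tfrac12m\,r(m)-\mathfrak o .$$
The remaining terms are absorbed using Lemma 5.3, the bound $\|z\|_h\lesssim\|v\|_A$, and Young's inequality. We obtain
$$\tfrac d{dt}\langle v,v/\sigma\rangle+c\big(\|v\|_A^2+\|z\|_4^4+\langle m,r(m)\rangle\big)\le C\Big(1+N^2+\sum_j[Z_j]^8\Big).$$
By stationarity the derivative has mean zero, which proves the first bound. Integration in time proves the second. ∎

**Proposition 5.5.** *Conditions (H1)–(H3) hold. Every limit in Proposition 4.3 has a decomposition $u=X+v$ as in Lemma 2.1(a).*

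*Proof.* Lemma 5.2 gives (H1). Estimate (5.7) and Proposition 5.4 give (H2).

For (H3), insert (5.4). The terms $\zeta m$ and $\mathfrak o\,m^3$ vanish by Lemma 5.3 and Proposition 5.4. The linear term is covered by (4.3). Splitting at $|m|=\bar\gamma^{-1/4}$ gives
$$|r(m)|\le\mathfrak L\bar\gamma^{3/4}+\bar\gamma^{1/4}|m\,r(m)|,$$
so $\mathbb E\|r(m)\|_1\to0$.

It remains to compare $\mathrm{He}_3(m;S_n)=\sum_j\binom3jZ_jz^{3-j}$ with $\mathcal N_\delta(u)$. By (2.2) and the bound on $\|v\|_\infty$, we have $\mathbb E\|v-z\|_2^4\le\mathfrak Lh^2D\to0$. For fixed $\delta$, up to an error vanishing in $L^1$, it follows that
$$\mathcal N_\delta(u)=\sum_j\binom3jZ_j^\delta\,z_\delta^{3-j},\qquad Z_j^\delta=\mathrm{He}_j\big((X+Y)_\delta;s_\delta\big).$$
For large $n$, the $Z_j^\delta$ satisfy (5.8) with a constant independent of $\delta$. In (5.11), the terms with $i\ge i_0$ thus contribute $O(2^{-i_0/4})$ in expectation to both expressions.

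It therefore suffices to compare, for fixed $i_0$,
$$\int\phi\,z^{3-j}\,\mathsf E_{i_0}Z_j\qquad\text{with}\qquad\int\phi\,z_\delta^{3-j}\,\mathsf E_{i_0}Z_j^\delta .$$
By Lemma 3.4(b), the covariance of $Z_j-Z_j^\delta$ tends to
$$j!\,\big(G^j-2(G*p_\delta)^j+(G*p_{2\delta})^j\big),$$
which vanishes in $L^1$ as $\delta\to0$. By hypercontractivity, $\mathsf E_{i_0}(Z_j-Z_j^\delta)$ vanishes in every $L^p$ in this iterated limit. Also $\|z-z_\delta\|_2\lesssim(\sqrt\delta+h)\|z\|_h$, while $z$ and $z_\delta$ are bounded in $L^4$. This proves (H3).

Finally, the proof of Proposition 4.3 applies to $X$. Along subsequences, $X$ converges jointly with $(u,W)$ to a stationary solution of the linear equation, and $Y(t)\to0$ by (5.7). The bounds of Proposition 5.4 pass to the limit by Fatou's lemma for the Fourier coefficients. ∎

## 6. The connectivity scale and the dynamical sinh-Gordon model

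We work in Setting 3.2. Put $\Theta_x^\pm=n\varphi_{V_x}(a\mp m_x/\sigma_x)$.

### 6.1. The wall force under the free field

**Lemma 6.1.**

(a) *For each small $\epsilon$ there is $c>0$ such that $e=\Theta-(\Theta^+-\Theta^-)\mathbf 1_{\mathcal R}$ satisfies $\mathbf E_n\big[\|e\|_1\mathbf 1_{\{\|u\|_\infty\le a\}}\big]\le n^{-c}$.*

(b) *For smooth $\phi$,*
$$\lim_{\delta\to0}\limsup_{\epsilon\to0}\limsup_{n\to\infty}\mathbf E_n\Big|\langle\Theta^\pm\mathbf 1_{\mathcal R},\phi\rangle-\frac g2\int\phi\,e^{\pm\gamma(\Lambda u)_\delta-\gamma^2s_\delta/2}\Big|^2=0 .$$

*Proof.* Since $\sigma=1+O(h^2)$, Gaussian convolution and (2.1) give $\mathbf E_n\Theta_x^\pm=(1+o(1))nw_x$. By Lemma 3.5, the quantities $V_x$, $C_n(x,x)$ and $a$ are all of order $\log n$.

(a) The vertices outside $\mathcal R$ are covered by Lemma 3.5(c). Under the probability measure proportional to $\Theta_x^\pm\mathbf P_n$, the variable $m_x$ is Gaussian. Its variance is $O(\log n)$, and its mean has modulus at most $(1-2c')a$ for some $c'>0$. Except with probability $n^{-c}$, we thus have $|m_x|\le(1-c')a$, and then $1-q_{V_x}(m_x/\sigma_x)\le n^{-c}$. Since $q\ge1/3$ on the cube, the claim follows.

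(b) By symmetry we consider the plus sign. The quantity $n^{-2}\mathbf E_n\Theta^+_x\Theta^+_y$ is a bivariate Gaussian density evaluated at $(a,a)$. Up to factors $1+O(h^2)$, its variances are $G_n(x,x)$ and $G_n(y,y)$, and its covariance is $C_n(x,y)$. This is also true for $x=y$. Its correlation $r$ lies in $[0,1-c]$.

With $\alpha_x=a/\sqrt{G_n(x,x)}$, we get
$$\frac{\mathbf E_n\Theta_x^+\Theta_y^+}{n^2w_xw_y}=\frac{1+o(1)}{\sqrt{1-r^2}}\exp\frac{2r\alpha_x\alpha_y-r^2(\alpha_x^2+\alpha_y^2)}{2(1-r^2)}\lesssim e^{\gamma_x\gamma_yC_n(x,y)} .$$
For $x,y\in\mathcal R$ and small $\epsilon$, estimate (3.4) bounds the right side by $C_\epsilon(|x-y|\vee h)^{-s'}$ with $s'<s$. By Lemma 3.5(c), this is uniformly integrable with respect to $\varsigma\otimes\varsigma$.

Away from the diagonal we have $r=O(1/\log n)$, and the ratio equals $e^{\gamma_x\gamma_yG(x-y)}+o(1)$. Hence, as $n\to\infty$ and then $\epsilon\to0$, the second moment of the first term tends to
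$$\frac{g^2}4\iint\phi(x)\phi(y)\,e^{\gamma^2G(x-y)}\,dx\,dy .$$
By a Gaussian shift and (3.3), the mixed moment tends to the same expression with $G*p_\delta$ in place of $G$. The second moment of the second term tends to it with $G*p_{2\delta}$. Since $\gamma^2<4\pi$, the three limits agree as $\delta\to0$. ∎

### 6.2. The Gibbs measures

**Lemma 6.2.** *Suppose that $d\nu_n/d\mathbf P_n$ is bounded in $L^p(\mathbf P_n)$ for every $p<\infty$. Then (H1)–(H3) hold, the lifts of $\nu_n$ converge to $\nu$, and $d\nu/d\mathbf P$ lies in every $L^p$.*

*Proof.* Hölder's inequality gives (H2). On the cube, $\Theta^\pm$ and $e$ are $O(n)$. Thus Hölder's inequality also gives $\mathbb E\langle\Theta^\pm,1\rangle\lesssim\sqrt n$ and, for $p$ large, $\mathbb E\|e\|_1\to0$. Now (H1) follows from (4.2), and (H3) follows from Lemma 6.1(b) and (4.3).

Every limit of the lifts of $\nu_n$ has the form $f\,\mathbf P$, with $f$ in every $L^p$. Let $\Phi$ be a smooth function of finitely many Fourier coefficients, bounded together with its derivatives. The vector field $(1-\omega)k_n/\sigma$ is tangent to the boundary of the cube. Integration by parts and Lemma 4.1 give
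$$\mathbb E\,\Phi'(\Lambda u)\big[\Lambda\big((1-\omega)k_n/\sigma\big)\big]=\mathbb E\big[\Phi(\Lambda u)\,\langle Au+F(m),k_n\rangle\big].$$
The density bound makes $\int\phi\,\mathcal F_\delta(\Lambda u)$ uniformly integrable. By (H1)–(H3), the limit identity is
$$\int\partial_\phi\Phi\,f\,d\mathbf P=\int\Phi\,\Big(\int u\,(1-\Delta)\phi+\partial_\phi\mathcal U\Big)f\,d\mathbf P .$$

Take $\phi$ to be a real Fourier mode. The function $\mathcal U$ is smooth along almost every line in direction $\phi$. The identity says that $fe^{\mathcal U}$ is constant on almost every such line. By Kolmogorov's zero–one law, $fe^{\mathcal U}$ is constant. ∎

**Proposition 6.3.** *The hypothesis, and hence the conclusion, of Lemma 6.2 holds for every $\kappa\in\mathbb R$.*

*Proof.* **Step 1 (The case $\kappa=-1$).** Write $\nu_n^0$ and $\nu^0$ for the measures in this case. Then $\nu_n^0$ is $\mathbf P_n$ conditioned on the cube. We have $\mathbf P_n(|u(x)|>a)\lesssim w_x$, these probabilities tend to zero uniformly, and $\sum_xw_x=g/2$. By (T3), the cube has probability bounded below. So the densities are bounded, and $\nu_n^0\to\nu^0$.

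**Step 2 (Tails of the limit).** Put $\bar u=\int u$. We claim that
$$\log\int e^{t\bar u}\,d\nu^0=o(t^2)\qquad\text{as }t\to\infty. \tag{6.1}$$
Let $Z=e^{-\gamma\bar u}\int{:}e^{\gamma u}{:}$. Maximizing over $\bar u$ gives $e^{t\bar u-\mathcal U}\le(2t/(gZ))^{t/\gamma}$. It therefore suffices to show that, for every $K$,
$$\mathbf P(Z<e^{-t})\le e^{-Kt^2}\quad\text{for large }t.$$
Stronger bounds of this kind appear in [19]; we give a direct argument.

Replace ${:}e^{\gamma u}{:}$ by its heat-kernel regularization $M_u$. The bounds below are uniform in the regularization. Split $u$ into independent fields with covariances $G*p_\delta$ and $G-G*p_\delta$. As $\delta\to0$, the chaos of the second field tends to Lebesgue measure in $L^2(\mathbf P;H^{-1})$. The first field is continuous.

Given $\epsilon>0$, there is thus a set of probability at least $1/2$ on which the following holds: for some function $0\le\chi\le C_\epsilon$, the measure $\chi M_u$ is a probability measure within $\epsilon$ of Lebesgue measure in $H^{-1}$. For $u$ in this set and $z\in H^1$, Jensen's inequality for $\chi M_u$ gives
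$$\log Z(u+z)\ge-\gamma\epsilon\|z\|_{H^1}-\log C_\epsilon .$$
By the Gaussian isoperimetric inequality,
$$\mathbf P(\log Z<-\gamma\epsilon t-\log C_\epsilon)\le e^{-t^2/2}.$$
This proves (6.1).

**Step 3 (Uniform tails).** Let $M_n(t)$ be the mean of $\bar u$ under $\nu_n^0$ tilted by $e^{t\bar u}$. By Step 1, (6.1) and convexity, $\lim_nM_n(t_0)=o(t_0)$ as $t_0\to\infty$. By (T1), $M_n(t)\le M_n(t_0)(1+t/t_0)$ for all $t\ge0$. With Griffiths' inequality we obtain, for every $\epsilon>0$, all large $n$ and all $\psi$,
$$\log\int e^{\langle u,\psi\rangle}\,d\nu_n^0\le C_\epsilon+\epsilon\|\psi\|_\infty^2. \tag{6.2}$$

**Step 4 (General $\kappa$).** We have $\nu_n\propto e^{b\mathcal Q/2}\nu_n^0$, where $\mathcal Q=\|u\|_2^2-\mathbf E_n\|u\|_2^2$. It suffices to bound $\int e^{K\mathcal Q}d\nu_n^0$ for every real $K$. Expand $u$ in normalized eigenfunctions of $A$. By Lemma 3.5(b), $\operatorname{Tr}A^{-2}\lesssim1$.

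The modes with eigenvalue above $8|K|$ contribute a factor which is bounded in $L^2(\mathbf P_n)$, hence in $L^2(\nu_n^0)$. The number of other modes is bounded. Their eigenfunctions are uniformly bounded, since $\|G_n(x,\cdot)\|_2\lesssim1$. By (6.2), the squares of their coefficients have uniformly bounded exponential moments of every order. Hölder's inequality finishes the proof. ∎

## 7. Outlook

Theorem 3.3 leaves out degrees which are much larger than $\log n$ but bounded by a power of $\log n$. Since $\gamma(\lambda)\to0$ as $\lambda\to\infty$, we expect the cubic limit there as well. At $D\asymp\sqrt n$, neither $R$ nor $\zeta$ is negligible, and the limit should change.

Lemmas 4.1 and 4.2 use nothing about the geometry of the graph. They could serve as a starting point for curved surfaces, non-uniform sampling, or three dimensions. Initial data far from equilibrium would require a substitute for time reversal.

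## Appendix A. Proofs of the intermediate results

Probabilities in this appendix refer to the point cloud. A Poisson cloud of intensity $n$ has exactly $n$ points with probability $\gtrsim n^{-1/2}$. Events of overwhelming probability therefore transfer from the Poisson cloud to $\mathcal M_n$.

### A.1. Proof of Lemma 3.4

(a) The symbol of $L_h$ is comparable to $|k|^2\wedge h^{-2}$ and converges to that of $-\Delta$. The kernels of the forms $\mathcal E(u)$ and $\int\Lambda u\,L_h\Lambda u$ differ only where $\big||x-y|-h\big|\le2\varepsilon_n$. The form associated with this annulus has symbol $\lesssim(\varepsilon_n/h)(|k|^2\wedge h^{-2})$, and $\varepsilon_n/h=\mathfrak o$. This proves the equivalence of norms.

The fibers of $T_n$ have area $1/n$ and diameter at most $2\varepsilon_n$. Hence
$$\|f-\Lambda\Pi f\|_h^2\lesssim h^{-2}\,n\varepsilon_n^2\sup_{|y|\le2\varepsilon_n}\|f-f(\cdot+y)\|_2^2. \tag{A.1}$$
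For Lipschitz $f$ the right side is $\mathfrak o$. With polarization, this gives consistency.

(b) The right side of (A.1) is also $\mathfrak o$ for $f=(1+L_h)^{-1}J$. Indeed, splitting the frequencies at $1/h$ bounds the supremum by $C(\varepsilon_n^2\log n+h\varepsilon_n)$.

The variance of $\int\psi\Lambda u$ equals $\sup_w\big(2\int\psi\Lambda w-\|w\|_A^2\big)$. By (a), it is at most
$$(1+\mathfrak o)\int\psi\,(1+L_h)^{-1}\psi\lesssim\log n\,\|\psi\|_1^2+h^2\|\psi\|_2^2. \tag{A.2}$$
Let $\psi$ be a sum or difference of two functions, each smooth or a translate of $J$. Then $w=\Pi(1+L_h)^{-1}\psi$ attains the left side of (A.2) up to $\mathfrak o$.

Further, $\mathsf mu(T_nx)=\int\psi_x\Lambda u$, where
$$\|\psi_x-J(\cdot-x)\|_1+h\|\psi_x-J(\cdot-x)\|_2=\mathfrak o .$$
Polarization and (A.2) now give both covariance statements. The properties of $C^h$ follow from the bound
$$0\le\widehat{C^h}(k)\lesssim(1+|k|^2)^{-1}(1+h|k|)^{-1}$$
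and the Hausdorff–Young inequality.

(c) The degree bound is Chernoff's inequality. In the Poisson cloud, sum $f_n(\deg x)$ over the vertices of each square of side $2^{-I}$. These sums have mean zero by Mecke's formula. They have a finite range of dependence and are $O(D)$ with overwhelming probability.

Truncate them and apply Hoeffding's inequality to boundedly many independent subfamilies. With overwhelming probability, the sum over a square of side $2^{-i}$ is $O(2^{I-i}D\log n)$. Divide by $n4^{-i}$. Passing to the lift changes the average by $O(2^i\varepsilon_n)$. The Borel–Cantelli lemma completes the proof. ∎

### A.2. Proof of Lemma 3.5

All statements below hold with probability tending to one, for fixed values of the small parameters. A diagonal argument then treats all $\epsilon$ simultaneously. Side lengths of partitions are rounded to fit the torus. We write $\mathcal E(u;U)$ for the energy of the edges with both ends in $U$.

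**Step 1 (Poincaré inequality).** By Chernoff's inequality, every ball of radius $h$ contains $O(D)$ points. Choose $\ell>0$ so small that $\lambda\mathcal H(\ell)(1-5\ell)^2>1$. Partition $\mathbb T^2$ into *cells* of side $\ell h$. Call a cell *sparse* if it contains less than $\ell$ times its expected number of points, and *dense* otherwise.

Any $j$ given cells are all sparse with probability at most $n^{-j\ell^2\lambda\mathcal H(\ell)/\pi+o(1)}$. By a union bound, for any fixed $K$, the sparse cells in every ball of radius $Kh$ have total area at most
$$\frac{\pi h^2}{\lambda\mathcal H(\ell)}<\pi(1-5\ell)^2h^2 .$$
In particular, their number is bounded independently of $K$.

Call two cells *linked* if all their points are within distance $h$ of each other. By the area bound, every cell $Q$ is linked to a dense cell $\widehat Q$. Thus
$$\deg\asymp D,\qquad\mu_n(B(y,\rho))\asymp\rho^2\quad(h\le\rho\le1). \tag{A.3}$$

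We claim that, for $K$ large, two dense cells at distance at most $5h$ are joined by a chain of linked dense cells within distance $Kh$. Indeed, some surrounding annulus of width $3h$ contains no sparse cell. If the cluster of either cell did not reach this annulus, its $(1-5\ell)h$-neighborhood would add only sparse cells to it. By the Brunn–Minkowski inequality these would have area at least $\pi(1-5\ell)^2h^2$, which is impossible.

Let $\tilde u$ equal, on each cell $Q$, the average of $u$ over $\widehat Q$. For linked dense cells, the squared difference of the averages is bounded by a constant times the local energy. Each vertex of $Q$ is adjacent to all vertices of $\widehat Q$. Hence
$$h^{-2}\|u-\tilde u\|_{L^2(\mu_n)}^2+\int\tilde u\,L_h\tilde u\lesssim\mathcal E(u), \tag{A.4}$$
and the same holds locally. The Poincaré inequality on the grid of cells now gives
$$\int_U|u-t|^2\,d\mu_n+\int_U|\tilde u-t|^2\,dx\lesssim\rho^2\,\mathcal E(u;U^+). \tag{A.5}$$
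Here $U$ is a ball, or an annulus with ratio of radii $4$, of radius $\rho\ge h$. The number $t$ is the mean of $\tilde u$ on $U$, and $U^+$ is the $Ch$-neighborhood of $U$.

**Step 2 (Hölder estimate).** There are $\beta>0$ and $K_1$ with the following property. If $|Lu|\le M$ on $B(y,R)$, where $K_1h\le R\le1/4$, then for $h\le\rho\le R/2$,
$$\mathcal E(u;B(y,\rho))^{1/2}+\operatorname*{osc}_{B(y,\rho)}u\lesssim(\rho/R)^\beta\big(\mathcal E(u;B(y,R))^{1/2}+MR^2\big). \tag{A.6}$$

To see this, put $e(\rho)=\mathcal E(u;B(y,\rho))$. Test the equation with $\chi(u-t)$. Here $\chi$ is a cutoff between the radii $\rho$ and $2\rho$, and $t$ is the mean over the annulus with radii $3\rho/4$ and $3\rho$. For $\rho\ge Ch$, inequality (A.5) gives
$$e(\rho/2)\le C\big(e(4\rho)-e(\rho/2)\big)+CM\rho^2e(4\rho)^{1/2}.$$
Thus $e(\rho/2)\le(1-c)e(4\rho)+CM^2\rho^4$. Iteration gives the energy decay.

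By (A.5), averages over concentric dyadic balls then have summable differences. Finally, $u(x)$ differs from the average over the neighbors of $x$ by $O(Mh^2)$. This proves (A.6).

**Step 3 (Consistency).** For every $\epsilon>0$ there is a $K$ such that the following holds. If $Kh\le\rho\le1$, $|\nabla\phi|\le(\rho+|\cdot-y|)^{-1}$ and $\|\nabla^2\phi\|_2\le1/\rho$, then
$$\Big|\mathcal E(u,\phi)+\int\tilde u\,\Delta\phi\Big|\lesssim\big(\epsilon\,\mathcal E(u)\log(2/\rho)\big)^{1/2}. \tag{A.7}$$

Subdivide the cells into boxes of side $\epsilon h$. Call a box *regular* if its number of points is within a factor $1\pm\epsilon$ of the mean. As in Step 1, the number of irregular boxes in any ball of radius $Kh$ is bounded independently of $K$. Take $K\ge1/\epsilon$ so large that they carry a fraction $O(\epsilon)$ of both $\mu_n$ and Lebesgue measure in that ball.

Let $u'$ be the average of $u$ on each regular box, and let $u'=\tilde u$ elsewhere. By (A.4),
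$$h^{-2}\|u'-\tilde u\|_2^2+\int u'L_hu'\lesssim\mathcal E(u).$$

We compare the double integrals $\mathcal E(u,\phi)$ and $\int u'L_h\phi$. On a pair of regular boxes lying entirely within distance $h$, freeze $\phi$ at the two centers. This changes its increments by $O(\epsilon h(\rho+|\cdot-y|)^{-1})$. Afterwards the two integrals agree up to a factor $1+O(\epsilon)$. The other contributing pairs form a fraction $O(\epsilon)$ in each ball of radius $Kh$. By the Cauchy–Schwarz inequality, the difference is bounded by the right side of (A.7).

Finally, comparing symbols gives
$$\Big|\int u'L_h\phi+\int\tilde u\,\Delta\phi\Big|\lesssim h\|\nabla^2\phi\|_2\,\mathcal E(u)^{1/2}.$$
This proves (A.7).

For continuous $f$, inequality (A.5) and the weak convergence of $\mu_n$ give $\int\tilde uf-\langle u,f\rangle=o(1)\|u\|_A$. Together with (A.7) for $\rho=1$, this proves part (a).

**Step 4 (Green function).** A *bump of radius* $\rho\ge h$ is a probability density $\psi\lesssim\rho^{-2}$, with respect to $\mu_n$, supported in a ball of radius $\rho$. Let $u=A^{-1}\psi$ and $S=\|u\|_A^2=\langle\psi,u\rangle$.

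Let $\chi$ be a standard smooth probability density with the same center, at scale $\rho\vee Kh$. Apply (A.7) to $\phi=G*\chi$. We have
$$\langle\psi,\phi\rangle=\mathcal E(u,\phi)+\langle u,\phi\rangle=\frac1{2\pi}\log\frac1\rho+O_\epsilon(1).$$
By (A.5), $\int\tilde u\chi=S+O_\epsilon(\sqrt S)$. The terms $\langle u,\phi\rangle$ and $\int\tilde u\phi$ are $O(\sqrt S)$. After renaming $\epsilon$, we obtain
$$\Big|S-\frac1{2\pi}\log\frac1\rho\Big|\le\epsilon\log\frac1\rho+C_\epsilon. \tag{A.8}$$
By the maximum principle, $0\le u\lesssim\rho^{-2}$, and $u$ attains its maximum on the support of $\psi$. So (A.6) gives
$$\max u\le S+C\sqrt S+C. \tag{A.9}$$

Write $\mathsf mu(x)=\langle\pi_x,u\rangle$ and $\Gamma_x=A^{-1}\pi_x$. Up to a factor $1+O(h^2)$, the function $\pi_x$ is a bump of radius $h$. We have $C_n(x,y)=\langle\pi_y,\Gamma_x\rangle$, and $G_n(x,y)=\Gamma_x(y)$ for $y\ne x$. The asymptotics of $C_n(x,x)$ follow from (A.8).

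Put $M(\rho)=\max_{|y-x|\ge\rho}\Gamma_x(y)$. Testing $A\Gamma_x=\pi_x$ with $\Gamma_x\wedge t$ gives $\mathcal E(\Gamma_x\wedge t)\le t$. If $|y-x|\ge\rho\ge Ch$, the energy of $\Gamma_x$ in $B(y,\rho/2)$ is therefore at most $M(\rho/2)$. Its average over $B(y,\rho/4)$ is bounded using (A.8), (A.9) and the symmetry of $A^{-1}$. Hence (A.6) gives, for small $\rho$,
$$M(\rho)\le\Big(\frac1{2\pi}+\epsilon\Big)\log\frac1\rho+C_\epsilon+\epsilon M(\rho/2).$$
Iterate down to $\rho\asymp h$, where (A.9) applies. This proves (3.4) for $\Gamma_x(y)$, and hence for $C_n(x,y)$. With (2.1) it also bounds $\|G_n(x,\cdot)\|_2$.

By (A.6), the functions $\Gamma_x$ are equicontinuous away from $x$, up to errors tending to zero. Moreover, for any fixed $K'$,
$$\mathcal E\big(\Gamma_x;B(y,K'h)\big)\lesssim(h/|x-y|)^{2\beta}\log^2n,\qquad\|\Gamma_x\|_A^2+\|\Gamma_x\|_\infty\lesssim\log n. \tag{A.10}$$
For smooth $\chi$, part (a) gives $A^{-1}\Pi\chi-G*\chi\to0$ in $L^2(\mu_n)$. By (A.6) the convergence is uniform. This proves (3.3). Equicontinuity then gives the convergence of $C_n$ away from the diagonal. Part (b) follows.

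**Step 5 (Locality of the variance).** Fix $\tau\in(0,\theta/10)$ and put $r=hn^\tau$. Let $\mathcal G$ be the translation-invariant set of finite configurations on which the following hold with fixed constants: (A.3), the Poincaré inequality for $u$ on balls from (A.5), estimate (A.10), and $|4\pi C_n(x,x)/\log n-1|\le\epsilon$. We have shown that $\mathcal M_n\in\mathcal G$ with probability tending to one.

We claim that there is a translation-covariant function $\widehat C_x$ of the points in $B(x,r)$ with the following property. For the Poisson cloud, with overwhelming probability, membership in $\mathcal G$ implies
$$\max_x|C_n(x,x)-\widehat C_x|\le n^{-c}. \tag{A.11}$$

By Mecke's formula it suffices to consider an added vertex $0$. Condition on the points in $B(0,r)$. The remaining points in the squares $Q$ of a grid of mesh $h$ are independent coordinates. We use
$$C_n(0,0)=\sup_f\big(2\langle\pi_0,f\rangle-\|f\|_A^2\big).$$

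Let $\mathcal X,\mathcal X'\in\mathcal G$ agree in $B(0,r)$, and let $\Gamma_0$ be the optimizer for $\mathcal X$. Define a competitor on $\mathcal X'$ as follows. Keep $\Gamma_0$ on the squares where the configurations agree. On any other square, use the average of $\Gamma_0$ over a surrounding ball of radius $2h$. By (A.3) and (A.5),
$$C_n^{\mathcal X'}(0,0)\ge C_n^{\mathcal X}(0,0)-C\sum_{Q:\,\mathcal X\cap Q\ne\mathcal X'\cap Q}e_Q .$$
Here $e_Q$ is the energy of $\Gamma_0$ within distance $Ch$ of $Q$, plus $h^2\log^2n$.

By (A.10), $\sum_Qe_Q\lesssim\log^2n$, and $e_Q\le n^{-\beta\tau}$ on the squares which can differ. So $\sum e_Q^2\le n^{-4c}$ over these squares, for some $c>0$. By (T4), for every $t$, the conditional probabilities satisfy
$$\mathbb P\big(\mathcal G,\;C_n(0,0)\le t\big)\;\mathbb P\big(\mathcal G,\;C_n(0,0)\ge t+n^{-c}\big)\le e^{-n^c}.$$
Let $\widehat C_0$ be the least $t$ for which the first factor reaches $n^{-\log n}$, or infinity if there is none. Clip it to the interval $(1\pm\epsilon)\log n/(4\pi)$. This proves (A.11).

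**Step 6 (The weights).** Let $y_x=\deg(x)/D$. By (2.1) and part (b), for $a=\alpha\log n$,
$$G_n(x,x)=\frac{\log n}{4\pi}\Big(1+\frac\lambda{2y_x}+o(1)\Big),\qquad\varphi_{G_n(x,x)}(a)=n^{-2\pi\alpha^2/(1+\lambda/(2y_x))+o(1)}. \tag{A.12}$$
The expected number of vertices with $y_x$ in a fixed interval is $n^{1-\lambda\inf\mathcal H+o(1)}$, the infimum being taken over that interval.

The function $(1-\lambda\mathcal H(y))(1+\lambda/(2y))$ has derivative
$$\frac\lambda{2y^2}\big(\lambda(1-y)+2y^2\log(1/y)-1\big).$$
So it has its unique maximum at $y_*$. Call this maximum $2\pi\alpha_*^2$. Then
$$\frac{4\pi\alpha_*}{1+\lambda/(2y_*)}=\gamma .$$
Divide the range of $y_x$ into short intervals and apply Markov's inequality. The sum of the weights in (A.12) tends to zero if $\alpha>\alpha_*$. If $\alpha\to\alpha_*$, the sum over $x\notin\mathcal R$ is at most $n^{-c(\epsilon)}$.

Next fix $\alpha$ near $\alpha_*$. For $x\in\mathcal R$, let $\widehat w_x$ be the weight computed with $\widehat C_x$ in place of $C_n(x,x)$. The logarithm of the weight has bounded derivatives in the variance and in $a$. By (A.11), the replacement therefore changes each weight by a factor $1+o(1)$. All the $\widehat w_x$ equal $n^{-\theta\alpha^2/\alpha_*^2+O(\epsilon)}$.

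Partition $\mathbb T^2$ into squares of side $n^{-\tau}$, and these into blocks of side $r$. In the Poisson cloud, the sums of $\widehat w_x$ over the blocks are identically distributed and have a finite range of dependence. With overwhelming probability each block has at most $n^{3\tau}$ vertices. A square contains $n^{\theta-2\tau+O(\epsilon)}$ vertices of $\mathcal R$ on average.

Since $5\tau<\theta$, Bernstein's inequality applies. With overwhelming probability, the sums over all squares are within a factor $1+o(1)$ of their common mean. A net of mesh $1/\log n$ makes this uniform in $a$.

The total is $n^{\theta(1-\alpha^2/\alpha_*^2)+O(\epsilon)}$, which diverges if $\alpha<\alpha_*$ and $\epsilon$ is small. Hence $a_n/\log n\to\alpha_*$. The claims about $\gamma_x$ and about the vertices outside $\mathcal R$ follow. So do the convergence $\varsigma\to\frac g2dx$ and the bound
$$\varsigma(B(x,\rho))\lesssim\rho^2\qquad\text{for }\rho\ge n^{-\tau}.$$

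For $h\le\rho\le n^{-\tau}$, apply Bernstein's inequality with blocks of side $h$. It shows that every ball of radius $\rho$ contains at most $n^{O(\epsilon)}(1+\rho^2n^\theta)$ vertices of $\mathcal R$. Thus
$$\varsigma(B(x,\rho))\le n^{O(\epsilon)}\big(n^{-\theta}+\rho^2\big)\le n^{O(\epsilon)}\rho^{2\theta}\le\rho^s,$$
provided that $\epsilon$ is small compared with $\tau(2\theta-s)$. This proves part (c). ∎
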